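\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Smp}{\mathbf{Sm}_*^{\mathrm{prop}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ttto}{\dashrightarrow}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
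\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{Birational localisation and limits along arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Localisation, R-equivalence, arcs, Newton polygon.}
\subjclass[2010]{14E05, 18F99}

\begin{abstract}
We give a short proof, over any field $F$, of the theorem of Kahn and
Sujatha that the morphisms from $X$ to a proper $Y$ in the birational
localisation of smooth $F$-varieties are the $R$-equivalence classes
$Y(F(X))/R$. The proof comes down to interchanging two limits, which is
done with a Newton polygon. We also reprove their complement on smooth
proper varieties under a hypothesis which is automatic in
characteristic $0$, and show that this complement fails over every
imperfect field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\phi:X\ttto Y$ be a rational map from a smooth variety to a proper
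variety over a field $F$. If $\phi$ is not defined at a point $x$, one
can still approach $x$ along an arc and take the limit of $\phi$. This
limit depends on the arc, but \emph{its $R$-equivalence class does
not}. We shall see that this leads quickly to the main theorem of Kahn
and Sujatha in \cite{KS}.

Write $\Sm$ for the category of smooth $F$-varieties and $S_b^{-1}\Sm$
for its localisation at the birational morphisms. A rational map
between smooth varieties defines a morphism of $S_b^{-1}\Sm$, because
the inclusion of its domain has become invertible.

\begin{Th}[{\cite[Th. 1 a)]{KS}}; cf. Th. \ref{main}]\label{T1}
Let $F$ be any field and let $X,Y\in\Sm$, with $Y$ proper. Sending a
rational map to the morphism it defines induces a bijection
\[Y(F(X))/R\iso \Hom_{S_b^{-1}\Sm}(X,Y).\]
\end{Th}

The difficulty is to make $X\mapsto Y(F(X))/R$ into a functor, since a
morphism may land in the indeterminacy locus of a rational map. Asok
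and Morel did this in two steps. They described birational sheaves by
data on fields and discrete valuations, subject to four axioms
\cite[Th. 6.1.7]{AM}; then they checked these axioms for
$R$-equivalence classes, using resolution and factorisation in
dimension $2$ \cite[Th. 6.2.1]{AM}. The proof of Theorem \ref{T1} in
\cite{KS} combines these two results with a study of places and a
uniformisation theorem of Knaf and Kuhlmann. The simplest proof we know
of is due to Koizumi \cite[Th. 1.4]{Koi}. It avoids uniformisation, but
starts from \cite[Th. 6.2.1]{AM} and also uses Morel's description of
unramified sheaves by data on fields \cite[Th. 2.11]{Mor}. For later
developments in homotopy theory, see \cite{CK} and \cite{Mai}.

We use none of these results. They are replaced by two elementary
facts:
\begin{itemize}
\item on a proper variety, the limits $s\to0$ and $t\to0$ commute up to
$R$-equivalence (Lemma \ref{newton});
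\item on a smooth variety, two arcs with the same origin can be added
in \'etale coordinates (Lemma \ref{arcs}).
\end{itemize}
The pull-back by \emph{any} morphism $f$ is then defined in one step:
in coordinates, $f^*\phi=\lim_{t\to0}\phi(f+\delta(t))$ for a generic
arc $\delta$ at the origin. Functoriality is an interchange of limits,
as $g^*f^*\phi$ and $(fg)^*\phi$ are the two iterated limits of
\[\phi\bigl(f(g+\gamma(s))+\delta(t)\bigr).\]
There are no axioms on valuations to check and no singularities to
resolve, and questions of separability do not arise.

Theorem \ref{T1} comes with a complement \cite[Th. 1 b)]{KS}. Let
$\Smp$ be the category of smooth proper varieties for which smooth
proper models are cofinal among proper models (Definition \ref{star}).
The complement asserts that
\[\theta:S_b^{-1}\Smp\to S_b^{-1}\Sm\]
is fully faithful over any field. This needs a correction.

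\begin{Th}[cf. Th. \ref{ff} and Prop. \ref{imperfect}]\label{T2}
a) The functor $\theta$ is full. It is faithful if $\Smp$ is stable
under product with $\P^1$, for example if $F$ has characteristic $0$.\\
b) If $F$ is imperfect, $\theta$ is not faithful.
\end{Th}

The hypothesis in a) is used tacitly in the proof of
\cite[Cor. 6.6.4]{KS}, which runs an argument involving $X\times\P^1$
inside $\Smp$. Over a perfect field of characteristic $p>0$ it follows
from resolution of singularities. We do not prove faithfulness
unconditionally in that case: as explained in \S\ref{perfect}, it would
imply resolution for the proper models of some function field of
dimension at least $4$. None of this affects Theorem \ref{T1}.

Several ideas below are borrowed. The plan of constructing a presheaf
and evaluating it on the identity of $Y$ is that of \cite{KS}, and the
insight that dimension $2$ suffices is due to Asok and Morel. Placing
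two arcs on a regular surface in order to compare them is Gabber's
method in \cite[App. B]{KS}, where it is followed by elimination of
indeterminacy; Proposition \ref{value} is close to his results stated
in \cite[Th. 7.2.3 and 7.2.4]{KS}. Lemma \ref{newton} would also follow
from elimination of indeterminacy, and the initial forms which we use
instead are a standard tool of toric and tropical geometry. Corollary
\ref{spec} is a case of the specialisation theorem of Koll\'ar
\cite{Kol} and Madore \cite{Mad}. Lemma \ref{homotopy} is a shortened
form of Colliot-Th\'el\`ene's argument in \cite[App. A]{KS}; Maity
\cite{Mai} has a related argument on $\A^2$. The factorisation through
the graph in Lemma \ref{onto} is a standard device. Our contribution to
Theorem \ref{T1} is the observation that one interchange of limits
gives specialisation, independence of the arc and functoriality
together.

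Section \ref{s1} lists the textbook facts that we need. Limits are
interchanged in Section \ref{s2} and the presheaf is constructed in
Section \ref{s3}. Theorem \ref{T1} is proven in Section \ref{s4}, and
Theorem \ref{T2} in Section \ref{s5}.

\subsection*{Conventions} All fields are extensions of $F$ and all
morphisms are over $F$, unless stated otherwise. A variety is an
integral separated $F$-scheme of finite type; we regard its generic
point $\eta_X$ as an element of $X(F(X))$. A morphism from an integral
scheme to $X$ is \emph{dominant} if it sends the generic point to that
of $X$, or equivalently if its image contains the generic point of $X$.

\section{Preliminaries and notation}\label{s1}

\subsection{Three standard facts}\label{facts}
We shall use the following.
\begin{itemize}
\item \emph{The valuative criterion} \cite[II, 7.3.8]{EGA}. If $Y$ is
proper and $V\supset F$ is a discrete valuation ring, then
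$Y(V)=Y(\Frac V)$. In particular, a rational map from a smooth variety
to $Y$ is defined at all points of codimension $1$.
\item \emph{Chow's lemma} \cite[II, 5.6]{EGA}. A proper variety
receives a birational morphism from a projective variety.
\item \emph{\'Etale coordinates} \cite[IV, 17.11.4]{EGA}. Each point of
a smooth variety of dimension $n$ has an open neighbourhood with an
\'etale morphism to $\A^n$.
\end{itemize}

\subsection{Localisation and rational maps}
Let $\sC$ be a full subcategory of $\Sm$. Every morphism of
$S_b^{-1}\sC$ is a composite of morphisms of $\sC$ and of inverses of
birational ones, and a functor on $\sC$ which inverts birational
morphisms factors through $S_b^{-1}\sC$ \cite[I.1]{GZ}.

We identify $Y(F(X))$ with the set of rational maps $X\ttto Y$. Let
$X,Y\in\Sm$. If $\phi:X\ttto Y$ is given by $g:U\to Y$ on a dense open
subset $j:U\inj X$, we put
\[\epsilon(\phi)=gj^{-1}\in\Hom_{S_b^{-1}\Sm}(X,Y).\]
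This does not change when $U$ is shrunk. For $f:X'\to X$ in $\Sm$,
restriction to $f^{-1}(U)$ shows that
\begin{equation}\label{eps}
\epsilon(\phi)f=\epsilon(\phi f)\quad\text{if $\phi$ is defined at
$f(\eta_{X'})$.}
\end{equation}

\subsection{$R$-equivalence and limits}
Let $Y$ be a proper variety and $L$ a field. By the valuative
criterion, a point $h\in Y(L(z))$ is the same as a morphism
$\P^1_L\to Y$. Manin's \emph{$R$-equivalence} on $Y(L)$, written
$\sim$, is generated by the relations $h(0)\sim h(1)$. By a change of
coordinate, all values of $h$ on $\P^1(L)$ are then equivalent.

The valuative criterion also gives a map
\[\lim_{t\to0}:Y(L((t)))=Y(L[[t]])\to Y(L).\]
For example, $\lim_{t\to0}h(c+t)=h(c)$ for $c\in L$. In projective
space, the limit of a point with homogeneous coordinates $\sum c_jt^j$
is given by the first nonzero vector $c_j$. Limits and $R$-equivalence
are preserved by extensions of $L$ and by morphisms of proper
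varieties.

\section{Interchanging two limits}\label{s2}

In this section, $Y$ is a proper variety and $L$ is any field.

\subsection{The Newton polygon}
The field $Q=\Frac L[[s,t]]$ lies both in $L((s))((t))$ and in
$L((t))((s))$. Hence a point of $Y(Q)$ has two iterated limits in
$Y(L)$.

\begin{lemma}\label{newton}
For any $y\in Y(Q)$, we have
\[\lim_{s\to0}\lim_{t\to0}y\sim\lim_{t\to0}\lim_{s\to0}y.\]
\end{lemma}

\begin{proof}
Replacing $Y$ by the closure of the image of $y$, we may assume that
$y$ is dominant. Then $y$ lifts along any birational morphism, so by
Chow's lemma we may assume that $Y$ is closed in $\P^N$. Clearing
denominators, write $y=[f]$ with
\[0\ne f=\sum_{i,j\ge0}c_{(i,j)}s^it^j,\qquad c_{(i,j)}\in L^{N+1}.\]
Let $E=\{v\mid c_v\neq0\}$. The two iterated limits are $[c_v]$ and
$[c_{v'}]$, where $v\in E$ is found by minimising first $j$ and then
$i$, and $v'\in E$ by minimising first $i$ and then $j$. These are the
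two end vertices of the Newton polygon of $f$, the convex hull of
$E+\R_{\ge0}^2$. They are joined by a finite, possibly empty, chain of
bounded edges with vertices in $E$. So it is enough to show that, for
such an edge $e=[w,w']$, the points $[c_w]$ and $[c_{w'}]$ lie in
$Y(L)$ and are $R$-equivalent.

Choose integers $a,b>0$ such that the weight $ai+bj$ reaches its
minimum $m$ on the polygon exactly along $e$. Let
$f_e\in L[s,t]^{N+1}$ be the part of weight $m$ of $f$. If $G$ is a
form of degree $d$ vanishing on $Y$, then $G(f_e)$ is the part of
weight $dm$ of $G(f)=0$, hence is zero. Therefore
\[h=[f_e(1,z)]=\Bigl[\sum_{(i,j)\in e\cap E}c_{(i,j)}z^j\Bigr]\]
is a point of $Y(L(z))$; note that distinct points of $e$ have distinct
$j$. The values of $h$ at $0$ and $\infty$ are given by its two extreme
coefficients, which are $c_w$ and $c_{w'}$.
\end{proof}

\subsection{Specialisation}

\begin{cor}\label{spec}
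The map $\lim_{s\to0}:Y(L((s)))\to Y(L)$ preserves $R$-equivalence.
\end{cor}

\begin{proof}
Let $h\in Y(L((s))(z))$. The inclusion $L((s))(z)\subset L(z)((s))$
defines a point $\bar h=\lim_{s\to0}h\in Y(L(z))$. For $c\in\{0,1\}$,
the substitution $z=c+t$ embeds $L[[s]][z]$ in $L[[s,t]]$ and turns $h$
into a point $y\in Y(Q)$, with $\lim_{t\to0}y=h(c)$ and
$\lim_{s\to0}y=\bar h(c+t)$. Lemma \ref{newton} gives
$\lim_{s\to0}h(c)\sim\bar h(c)$, and $\bar h(0)\sim\bar h(1)$.
\end{proof}

\section{Arcs and rational maps}\label{s3}

In this section, $X$ is a smooth variety and $Y$ is a proper variety.
We give a rational map $X\ttto Y$ a value at every point of $X$, and
deduce that $Y(F(X))/R$ is functorial in $X$.

\subsection{Adding arcs}

\begin{defn}
An \emph{arc at} $x\in X(L)$ is a point $\gamma\in X(L[[t]])$ which
reduces to $x$ modulo $t$. Its image in $X(L((t)))$ is denoted by
$\gamma_\eta$.
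\end{defn}

\begin{lemma}\label{arcs}
Let $x\in X(L)$.\\
a) There is a dominant arc at $x$.\\
b) For any two arcs $\gamma,\delta$ at $x$, there is
$\sigma\in X(L[[s,t]])$ such that $\sigma(s,0)=\gamma(s)$ and
$\sigma(0,t)=\delta(t)$.
\end{lemma}

\begin{proof}
Shrinking $X$ around $x$, choose an \'etale morphism $u:X\to\A^n$. Let
$A$ be $L[[t]]$ or $L[[s,t]]$. Since $A$ is complete and $u$ is
\'etale, $u$ maps the points of $X(A)$ reducing to $x$ bijectively onto
the points of $A^n$ reducing to $u(x)$. For b), we may therefore define
$\sigma$ by
\[u(\sigma)=u(\gamma(s))+u(\delta(t))-u(x).\]

For a), let $k$ be the prime field of $F$. As $k$ is countable and
$tk[[t]]$ is not, there are $\delta_1,\dots,\delta_n\in tk[[t]]$
algebraically independent over $k$. They remain so over $L$: expand the
coefficients of a relation in a $k$-basis of $L$. Define $\delta$ by
$u(\delta)=u(x)+(\delta_1,\dots,\delta_n)$. Then $u\delta$ is dominant.
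So is $\delta$, because only the generic point of $X$ lies over the
generic point of $\A^n$.
\end{proof}

\subsection{The value of a rational map at a point}
Let $\phi\in Y(F(X))$. If $A$ is a domain, a dominant
$\sigma\in X(A)$ embeds $F(X)$ in $\Frac A$, and we write
$\phi\sigma\in Y(\Frac A)$ for the image of $\phi$. In particular, a
dominant arc $\delta$ at $x\in X(L)$ yields a point
$\lim_{t\to0}\phi\delta\in Y(L)$. As $\delta$ factors through every
open neighbourhood of $x$, we have
\begin{equation}\label{defined}
\lim_{t\to0}\phi\delta=\phi(x)\quad\text{if $\phi$ is defined at $x$.}
\end{equation}

\begin{prop}\label{value}
a) The class $\phi[x]\in Y(L)/R$ of $\lim_{t\to0}\phi\delta$ depends
only on $x$ and on the $R$-equivalence class of $\phi$. Its formation
commutes with extensions of $L$.\\
b) For any arc $\gamma(s)$ at $x$, dominant or not, we have
\[\lim_{s\to0}\phi[\gamma_\eta]=\phi[x].\]
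\end{prop}

The limit of a class in b) makes sense by Corollary \ref{spec}.

\begin{proof}
Let $\gamma(s)$ and $\delta(t)$ be arcs at $x$, with $\delta$ dominant,
and take $\sigma$ as in Lemma \ref{arcs} b). It is dominant, since
$\delta$ factors through it. We can read $\sigma$ in two ways: in
$X(L((t))[[s]])$ it is a dominant arc at $\delta_\eta$, and in
$X(L((s))[[t]])$ it is a dominant arc at $\gamma_\eta$. As $\phi$ is
defined at $\delta_\eta$, the first reading and \eqref{defined} give
$\lim_{s\to0}\phi\sigma=\phi\delta$. By Lemma \ref{newton},
\begin{equation}\label{swap}
\lim_{s\to0}\Bigl(\lim_{t\to0}\phi\sigma\Bigr)\sim
\lim_{t\to0}\phi\delta.
\end{equation}

a) If $\gamma$ is dominant as well, the second reading gives
$\lim_{t\to0}\phi\sigma=\phi\gamma$, so \eqref{swap} says that
$\phi[x]$ is independent of the arc. It depends only on the class of
$\phi$ by Corollary \ref{spec}. It commutes with extensions of $L$
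because a dominant arc remains dominant over a larger field.

b) For any $\gamma$, the second reading shows that
$\lim_{t\to0}\phi\sigma$ represents $\phi[\gamma_\eta]$. So
\eqref{swap} is the required formula.
\end{proof}

\subsection{Functoriality}
For a morphism $f:X'\to X$ of $\Sm$, define
\[f^*:Y(F(X))/R\to Y(F(X'))/R,\qquad f^*\phi=\phi[f(\eta_{X'})].\]
By \eqref{defined}, $f^*\phi$ is the class of $\phi f$ whenever $\phi$
is defined at $f(\eta_{X'})$. We now recover the theorem of Asok and
Morel.

\begin{thm}\label{presheaf}
These maps make $X\mapsto Y(F(X))/R$ a presheaf on $S_b^{-1}\Sm$.
\end{thm}

\begin{proof}
Let $x'\in X'(L)$ and let $\gamma(s)$ be a dominant arc at $x'$. The
embedding $F(X')\inj L((s))$ defined by $\gamma$ sends $f(\eta_{X'})$
to $(f\gamma)_\eta$. By Proposition \ref{value} a), it sends $f^*\phi$
to $\phi[(f\gamma)_\eta]$. Applying Proposition \ref{value} b) to the
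arc $f\gamma$, we get
\[(f^*\phi)[x']=\lim_{s\to0}\phi[(f\gamma)_\eta]=\phi[f(x')].\]
For $g:X''\to X'$ in $\Sm$ and $x'=g(\eta_{X''})$, this reads
$g^*f^*=(fg)^*$.

If $f$ is dominant, $f^*$ is induced by $F(X)\inj F(X')$. Hence it is
the identity if $f$ is, and it is bijective if $f$ is birational.
\end{proof}

\section{Morphisms to a proper variety}\label{s4}

In this section we prove Theorem \ref{T1}. Injectivity will come from
Theorem \ref{presheaf}; the next two lemmas show that the map is well
defined and surjective.

\subsection{Homotopy}
Let $\beta:B\to\P^2$ be the blow-up of a rational point. For $X\in\Sm$,
let $i_0,i_1:X\to X\times\P^1$ be the sections at $0$ and $1$.

\begin{lemma}\label{homotopy}
Let $\sC$ be a full subcategory of $\Sm$ containing $X$ and its
products with $\P^1$, $\P^2$ and $B$. Then $i_0=i_1$ in $S_b^{-1}\sC$.
\end{lemma}

\begin{proof}
The exceptional curve $e:\P^1\to B$ is a section of the ruling
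$\pi:B\to\P^1$, and $\beta e$ is constant. Take products with $X$,
keeping the same letters. Then $\beta ei_0=\beta ei_1$. As $\beta$ is
birational, $ei_0=ei_1$ in $S_b^{-1}\sC$. Now compose with $\pi$.
\end{proof}

\subsection{Every morphism comes from a rational map}

\begin{lemma}\label{onto}
Let $Y\in\Sm$ be proper. Then any morphism of $S_b^{-1}\Sm$ with target
$Y$ is of the form $\epsilon(\phi)$.
\end{lemma}

\begin{proof}
Call a morphism $\alpha:X'\to X$ of $S_b^{-1}\Sm$ \emph{admissible} if
$\epsilon(\phi)\alpha$ is in the image of $\epsilon$ for every
$\phi\in Y(F(X))$. It suffices to show that all morphisms are
admissible, for we may then take $X=Y$ and $\phi=1_Y$.

Admissible morphisms are stable under composition. By \eqref{eps} they
include dominant morphisms of $\Sm$, and also inclusions of smooth
divisors, since $\phi$ is defined in codimension $1$. They include the
inverse of any birational morphism $p$, because \eqref{eps} gives
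$\epsilon(\phi p^{-1})p=\epsilon(\phi)$.

It remains to treat an arbitrary $f:X'\to X$ in $\Sm$. By the above we
may replace $X$ by an open neighbourhood of $f(\eta_{X'})$ and $X'$ by
its preimage, and so assume that there is an \'etale morphism
$u:X\to\A^n$. Then
\[v:X'\times X\to X'\times\A^n,\qquad
(x',x)\mapsto\bigl(x',u(x)-uf(x')\bigr)\]
is \'etale. Take a flag of linear subspaces
$\A^0\subset\dots\subset\A^n$, and let $Z_i$ be the connected component
of $v^{-1}(X'\times\A^i)$ which contains the graph of $f$. It is a
smooth variety of dimension $\dim X'+i$, and $f$ factors as
\[X'\to Z_0\subset Z_1\subset\dots\subset Z_n\to X.\]
The first arrow is a closed immersion between varieties of the same
dimension, hence an isomorphism. The last one is smooth, hence
dominant. The others are inclusions of smooth divisors.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{thm}\label{main}
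For $X,Y\in\Sm$ with $Y$ proper, $\epsilon$ induces a bijection
$Y(F(X))/R\iso\Hom_{S_b^{-1}\Sm}(X,Y)$.
\end{thm}

\begin{proof}
A morphism $h:\P^1_{F(X)}\to Y$ spreads out to $H:U\times\P^1\to Y$ for
some dense open subset $j:U\inj X$. For $c=0,1$ we have
$\epsilon(h(c))=Hi_cj^{-1}$, so $\epsilon$ factors through
$R$-equivalence by Lemma \ref{homotopy}. It is surjective by Lemma
\ref{onto}.

Finally, write $\epsilon(\phi)=gj^{-1}$ and let this morphism act on
the class of $1_Y$ in the presheaf of Theorem \ref{presheaf}. Since
$1_Y$ is defined everywhere,
\[\epsilon(\phi)^*1_Y=(j^*)^{-1}g^*1_Y=(j^*)^{-1}g=\phi
\quad\text{in } Y(F(X))/R.\]
Thus $\epsilon(\phi)$ determines the class of $\phi$.
\end{proof}

\begin{rk}
The same computation describes the composition of $R$-equivalence
classes. If $Y$ and $Z$ are smooth and proper, the composite of
$\phi\in Y(F(X))$ and $\psi\in Z(F(Y))$ is $\psi[\phi]$: it is the
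limit of $\psi$ along any dominant arc of $Y$ at the point $\phi$.
\end{rk}

\section{Varieties with enough smooth proper models}\label{s5}

In this section we deduce Theorem \ref{T2} a) from Theorem \ref{main},
and then examine its hypothesis.

\subsection{Full faithfulness}

\begin{defn}[{\cite[Def. 4.2.1]{KS}}]\label{star}
The full subcategory $\Smp$ of $\Sm$ consists of the smooth proper $X$
such that every proper variety birational to $X$ receives a birational
morphism from a smooth proper variety.
\end{defn}

For $X$ smooth and proper, this condition depends only on $F(X)$. It
always holds in characteristic $0$, by Hironaka's theorem \cite{Hir}.
Applying it to the closure of a graph, we find:
\begin{itemize}
\item[$(*)$] given finitely many rational maps $\phi_i$ from
$X\in\Smp$ to proper varieties, there is a birational morphism
$p:X'\to X$ in $\Smp$ such that all the $\phi_ip$ are morphisms.
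\end{itemize}

\begin{thm}\label{ff}
For $X,Y\in\Smp$, the map
\[\theta:\Hom_{S_b^{-1}\Smp}(X,Y)\to\Hom_{S_b^{-1}\Sm}(X,Y)\]
is surjective. It is bijective if $X\times\P^1$ and
$X\times\P^1\times\P^1$ belong to $\Smp$.
\end{thm}

\begin{proof}
For $\phi\in Y(F(X))$, choose $p$ by $(*)$ and put
$\epsilon_*(\phi)=(\phi p)p^{-1}$ in $S_b^{-1}\Smp$. This is
independent of $p$, because $(*)$ applied to $p_1^{-1}$ and $p_2^{-1}$
shows that two choices $p_1,p_2$ are dominated by a third. By
\eqref{eps} we have $\theta\epsilon_*=\epsilon$, so $\theta$ is
surjective by Theorem \ref{main}. By the same theorem, $\theta$ is
bijective if $\epsilon_*$ factors through $R$-equivalence and is
surjective. We prove this for all $Y$, under the hypothesis on $X$.

View $h:\P^1_{F(X)}\to Y$ as a rational map on $X\times\P^1$, and
choose a birational $p:W\to X\times\P^1$ in $\Smp$ such that $g=hp$ is
a morphism. The rational map $p^{-1}$ is defined at the generic point
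of the divisor $X\times\{c\}$, for $c=0,1$. By $(*)$, there is a
birational $q:X'\to X$ in $\Smp$ such that both $j_c=p^{-1}i_cq$ are
morphisms $X'\to W$. Then $pj_c=i_cq$ and $gj_c=h(c)q$, so that in
$S_b^{-1}\Smp$
\[\epsilon_*(h(c))=gj_cq^{-1}=gp^{-1}i_c.\]
This is independent of $c$ by Lemma \ref{homotopy}, which applies
because $X\times\P^2$ and $X\times B$ are birational to
$X\times\P^1\times\P^1$. So $\epsilon_*$ factors through
$R$-equivalence.

For $f:Y\to Y'$ in $\Smp$ we have
$f\epsilon_*(\phi)=\epsilon_*(f\phi)$, and likewise for $\epsilon$. If
$f$ is birational, Theorem \ref{main} therefore shows that any
$\phi'\in Y'(F(X))$ is $R$-equivalent to some $f\phi$, whence
$f^{-1}\epsilon_*(\phi')=\epsilon_*(\phi)$. Starting from
$1_X=\epsilon_*(1_X)$, we conclude by induction on the length of a
composite that every morphism with source $X$ is in the image of
$\epsilon_*$.
\end{proof}

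\subsection{Imperfect fields}

\begin{prop}\label{imperfect}
If $F$ is imperfect, all objects of $\Smp$ have dimension $\le1$, and
$\theta$ is not faithful.
\end{prop}

\begin{proof}
Let $p$ be the characteristic of $F$ and let $a\in F\setminus F^p$. Let
$S$ be the projective closure of the affine surface
\[x^p-a=yz,\]
whose function field is $F(x,y)$. Suppose that $X\in\Smp$ has dimension
$\ge2$. Two algebraically independent elements of $F(X)$ define a
dominant rational map $X\ttto S$. By $(*)$ we get a dominant, hence
surjective, morphism $X'\to S$ with $X'$ smooth and proper. Let
$(A,\fm)$ be the local ring of $X'$ at a point above the closed point
$y=z=0$ of the affine surface, so that $x\in A$ and $y,z\in\fm$.

As $a$ is part of a $p$-basis of $F$, there is a derivation $\partial$
of $F$ with $\partial a=1$. It extends to $A$. Indeed, make
$A[\tau]/(\tau^2)$ an $F$-algebra by $c\mapsto c+\tau\partial c$; since
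$A$ is formally smooth over $F$, the identity of $A$ lifts to an
$F$-algebra map $A\to A[\tau]/(\tau^2)$. Differentiating the equation
of $S$, we get
\[-1=y\,\partial z+z\,\partial y\in\fm,\]
which is absurd.

A birational morphism between smooth proper varieties of dimension
$\le1$ is an isomorphism, so $S_b^{-1}\Smp=\Smp$. This category
contains $\Spec F$ and, by normalisation of curves, $\P^1$. The two
morphisms $0,1:\Spec F\to\P^1$ are distinct, and $\theta$ identifies
them by Lemma \ref{homotopy}.
\end{proof}

The failure of faithfulness for curves, used in the last step, was
observed by Kumallagov \cite[Rk. 1.2]{Kum}. The proposition also shows
that the remark on surfaces following \cite[Def. 4.2.1]{KS} requires
$F$ to be perfect.

\subsection{Perfect fields of positive characteristic}\label{perfect}
Over such a field, resolution of singularities would put all smooth
proper varieties in $\Smp$, and $\theta$ would be fully faithful by
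Theorem \ref{ff}. A proof of resolution in positive characteristic has
recently been announced (see \cite[Rk. 2]{PS}); we have not checked it
and do not rely on it.

Some input of this kind is necessary. By Cossart and Piltant
\cite[Th. 1.1]{CP}, every variety of dimension $\le3$ receives a proper
birational morphism from a regular one. Hence $\Smp$ contains all
smooth proper varieties of dimension $\le3$. Suppose that it contains
no others. Following \cite[Lemma 2.1]{Kum}, send a threefold to
$\mathbf Z$ and a variety of smaller dimension to $0$; send a dominant
morphism of threefolds to its degree and any other morphism to $0$.
This is a functor on $\Smp$ which inverts birational morphisms and
separates the identity of $\P^3$ from a constant map to a rational
point. These two maps are $R$-equivalent, so $\theta$ is not faithful.
Thus the faithfulness of $\theta$ implies that some function field of
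dimension $\ge4$ has a cofinal system of smooth proper models.

\end{document}
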